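\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Sw}{{\mathcal S}({\mathbb R})}

\title{Fine spectrum of composition operators on ${\mathcal S}({\mathbb R})$ with polynomial symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_\varphi$ be the operator of composition with a real polynomial of degree greater than one, acting on the Schwartz space. We prove that $C_\varphi-\lambda I$ has closed range for every complex number $\lambda$, and we find the dimensions of its kernel and cokernel, which are always zero or infinite. For $\lambda\neq0$ we also decide when it has a continuous linear left inverse. It always has one if $|\lambda|\geq1$, while in the unit disc the answer depends on the multiplicities along the orbits attracted by neutral cycles. For $\lambda\neq0$ the results hold for all real analytic symbols which grow at least like $|x|^\alpha$ for some $\alpha>1$.
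\end{abstract}

\section{Introduction}

A smooth function $\varphi:\R\to\R$ is a symbol for the Schwartz space $\Sw$ when $C_\varphi f=f\circ\varphi$ defines a continuous operator on it. Galbis and Jord\'a \cite{GJ} characterized the symbols and gave conditions for $C_\varphi$ to have closed range. The dynamics of these operators was studied in \cite{FGJ1} and, more recently, in \cite{Ariza}. Weighted operators are treated in \cite{AJK} and Gelfand--Shilov classes in \cite{AFG}.
\par\medskip
Our starting point is the work of Fern\'andez, Galbis and Jord\'a \cite{FGJ2} on the spectrum $\sigma(C_\varphi)$ for polynomials of degree greater than one. They showed that $\sigma(C_\varphi)=\{0\}$ if $\varphi$ has no fixed point, and that $\sigma(C_\varphi)\supset\overline{\D}\setminus\{0\}$ otherwise, where $\D$ is the open unit disc. They computed the spectrum for quadratic polynomials and for cubic polynomials with positive leading coefficient. Here we consider every degree, and we describe how the equation
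$$
f\circ\varphi-\lambda f=g
$$
behaves at each point of the spectrum.
\par\medskip
Our main result (Theorems \ref{th:main} and \ref{th:polynomial}) states that {\it $C_\varphi-\lambda I$ has closed range for every polynomial $\varphi$ of degree greater than one and every $\lambda\in\C$}, with no assumption on the critical or periodic points. It also gives the dimensions of the kernel and the cokernel, which are zero or infinite. For $\lambda\neq0$, the cokernel is nonzero exactly when $\varphi$ has a repelling periodic point, or when $\varphi$ has a fixed point and $|\lambda|\leq1$. Nonzero eigenvalues occur only for an explicit class of polynomials modelled on $x^2+\frac14$, and then the point spectrum is $\D$. The spectrum itself can be read off from these statements.
\par\medskip
It is then natural to ask whether the range is even complemented, so that in the injective case there is a continuous linear left inverse. Theorem \ref{th:left} settles the existence of a left inverse for all $\lambda\neq0$. There is always one if $|\lambda|\geq1$. For $0<|\lambda|<1$ there is a single obstruction, which is of an arithmetic nature and already occurs for $x+x^2+\frac13x^3$.
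\par\medskip
The closed range property, or normal solvability, of such equations has a long history; see \cite{BT,Lyubich}. In the space of continuous functions on a compact space, $C_\varphi-I$ has closed range only when $\varphi$ is preperiodic \cite[Theorem 11.1]{Lyubich}. The closest positive result that we know of is due to Belitskii and Bykov \cite{BB}, who obtained semi-Fredholm operators in $C^k$, for large $k$, from structurally stable diffeomorphisms of the circle. A polynomial may have critical points, neutral cycles and chaotic dynamics. Our local analysis follows the classical method of treating formal series and flat functions separately (see \cite{BT,Kuchko}). As is usual in Liv\v{s}ic theory, we then propagate the local information along orbits. The key to this step is Proposition \ref{pr:saturated}.
\par\medskip
We call a symbol {\it admissible} if it is real analytic and there is $\alpha>1$ such that $|\varphi(x)|\geq|x|^\alpha$ for large $|x|$. Polynomials of degree greater than one are admissible, and so are $\sinh x$ and $e^{x^2}-2$. Sections 2 to 5 deal with admissible symbols. The last section returns to polynomials and shows that neither condition in this definition can be omitted.
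\par\medskip
We write $\varphi_n$ for the $n$-th iterate of $\varphi$. All periodic points, critical points and zeros are understood to be real. A point $p$ of minimal period $n$ is {\it attracting}, {\it neutral} or {\it repelling} if its multiplier $\varphi_n'(p)$ has modulus less than, equal to or greater than one, respectively. A function is {\it flat} at a point if its Taylor series there vanishes. Besides Borel's theorem on Taylor series, we need the continuous linear extension operator $E:{\mathcal S}([c,\infty))\to\Sw$ of Seeley \cite{Seeley} and the three results below.

\begin{theorem}[{\cite[Theorem 2.3]{GJ}}]\label{th:symbol}
If $\varphi$ is a symbol, then for every $j$ there are $C,p>0$ such that $|\varphi^{(j)}|\leq C(1+|\varphi|)^p$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{MMS}}]\label{th:mms}
Let $F$ be a smooth self-map of a compact interval which sends end points to end points and has no critical point of infinite order. Then every periodic point of sufficiently large minimal period is repelling.
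\end{theorem}

\begin{theorem}[{\cite{CH}}]\label{th:ch}
Every recurrent point of a continuous self-map of a compact interval lies in the closure of the set of periodic points.
\end{theorem}

\section{The equation near infinity and near a fixed point}

In Sections 2 to 5, $\varphi$ is an admissible symbol, $\lambda\neq0$ and $T=C_\varphi-\lambda I$. The iterates of $\varphi$ are admissible and
\begin{equation}\label{eq:iterate}
C_{\varphi_n}-\lambda^nI=Q_nT,\qquad Q_n=\sum_{k=0}^{n-1}\lambda^{n-1-k}C_{\varphi_k}.
\end{equation}
For the iterates of a smooth map $h$, the Fa\`a di Bruno formula reads
\begin{equation}\label{eq:faa}
h_{n+1}^{(j)}=(h'\circ h_n)\,h_n^{(j)}+\sum_{i=2}^{j}(h^{(i)}\circ h_n)\,B_{j,i}\big(h_n',\ldots,h_n^{(j-i+1)}\big).
\end{equation}
Each monomial of the Bell polynomial $B_{j,i}$ is a product of $i$ derivatives whose orders add up to $j$.

\begin{lemma}\label{lem:infinity}
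There is a smooth function $\eta$, equal to $1$ outside a compact set, such that
$$
R_\infty g=-\sum_{n=0}^\infty\lambda^{-n-1}\,\eta\cdot(g\circ\varphi_n)
$$
converges in $\Sw$ and defines a continuous operator with $R_\infty Tf=\eta f$. Moreover, $\lambda^{-n}f(\varphi_n(x))\to0$ if $f\in\Sw$ and the orbit of $x$ is unbounded.
\end{lemma}
\begin{proof}
Take $r\geq2$ such that $|\varphi(x)|\geq|x|^\alpha$ for $|x|\geq r$. We work on this set. There $|\varphi_n(x)|\geq\max(|x|,2^{\alpha^n})$, and Theorem \ref{th:symbol} gives $|\varphi^{(j)}|\leq|\varphi|^{p_j}$ for suitable $p_j$.

We claim that $|\varphi_n^{(j)}|\leq|\varphi_n|^{q_j}$ with $q_j$ independent of $n$. If this holds for the orders less than $j$, then the sum in (\ref{eq:faa}) is bounded by $|\varphi_{n+1}|^s$ with $s$ independent of $n$. If also $|\varphi_n^{(j)}|\leq|\varphi_n|^q$, the first term is bounded by $|\varphi_{n+1}|^{p_1+q/\alpha}$. We choose $q$ with $\max(s,p_1+q/\alpha)\leq q-1$, and the claim follows by induction on $n$.

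Hence, for all $j$ and $k$ there is a continuous seminorm $\pi$ on $\Sw$ such that
$$
|x|^k\,|(g\circ\varphi_n)^{(j)}(x)|\leq\frac{\pi(g)}{|\varphi_n(x)|}\leq2^{-\alpha^n}\pi(g),\qquad|x|\geq r.
$$
It now suffices to take $\eta$ vanishing on $[-r,r]$. For $g=Tf$ the series telescopes.
\end{proof}

Let $p$ be a fixed point. If $\varphi'(p)>0$, we denote by $\psi$ the local inverse of $\varphi$ at $p$. In this case a {\it side} of $p$ is a short interval $K=[p,p+\delta]$ or $K=[p-\delta,p]$ on which $\varphi'>0$ and which contains no other fixed point. Sides will be shortened whenever necessary. A side is {\it attracting} if $\varphi(K)\subset K$. Otherwise $\psi(K)\subset K$ and the side is {\it repelling}. Near $p$ the equation $Tf=g$ can be written as
\begin{equation}\label{eq:local}
f-\kappa\,f\circ h=u,
\end{equation}
where $(h,\kappa,u)$ is either $(\varphi,\,1/\lambda,\,-g/\lambda)$ or, if $\varphi'(p)>0$, $(\psi,\,\lambda,\,g\circ\psi)$.

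\begin{lemma}\label{lem:series}
Let $h$ be $\varphi$ or $\psi$, with $0\leq h'(p)\leq1$. Let $K$ be a sufficiently short compact interval such that $p\in K$ and $h(K)\subset K$. If $h'(p)=1$, assume that $K$ is a side.
\begin{itemize}
\item[(a)] If $|\kappa|<1$, then $u\mapsto\sum_{n\geq0}\kappa^nu\circ h_n$ is a continuous operator on $C^\infty(K)$, and it gives the only bounded solution of (\ref{eq:local}) on $K$.
\item[(b)] If $h'(p)<1$ or $|\kappa|=1$, then $f\mapsto f-\kappa f\circ h$ is a bijection of the space of functions in $C^\infty(K)$ which are flat at $p$.
\end{itemize}
\end{lemma}
\begin{proof}
We may take $p=0$. Let $\ell_n$ be the length of $h_n(K)$. If $h'(0)<1$, then $|h'|<1$ on $K$ and $\ell_n$ decays geometrically. If $h'(0)=1$, we write $h(x)=x+bx^{r+1}+\cdots$ with $b\neq0$. Since $h(K)\subset K$, we have $bx^r<0$ on $K\setminus\{0\}$. Hence $0<h'\leq1$ on $K$, and $|h(x)|^{-r}-|x|^{-r}$ is bounded below by a positive constant. This gives $\ell_n=O(n^{-1/r})$.

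In both cases $|h'|\leq1$, so (\ref{eq:faa}) and induction on $j$ give $|h_n^{(j)}|\leq C_jn^{j-1}$ for $j,n\geq1$. Therefore
$$
\|u\circ h_n\|_{C^k(K)}\leq C_k'\,n^k\,\|u\|_{C^k(h_n(K))}.
$$
This proves the convergence in (a). If $u$ is flat, the last norm is $O(\ell_n^s)$ for every $s$, so in case (b) the series converges to a flat solution. In both cases uniqueness follows from $\kappa^nf\circ h_n\to0$.
\end{proof}

\begin{lemma}\label{lem:fredholm}
Let $p$ be a fixed point with $a=\varphi'(p)\geq0$, and assume that $a\neq1$ or $|\lambda|=1$. Put $V=[p-\delta,p+\delta]$ with $\delta$ small, and $V'=V\cup\varphi(V)$. Then $T:C^\infty(V')\to C^\infty(V)$ has finite dimensional kernel and cokernel, and no nonzero function in its kernel is flat at $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:series}(b), $T$ is a bijection between the subspaces of functions flat at $p$. If $a=1$, we apply that lemma to each half of $V'$ separately. By Borel's theorem, the kernel and the cokernel are then isomorphic to those of $T$ acting on formal power series.

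Take $p=0$. For $j\geq1$ we have $Tx^j=(a^j-\lambda)x^j+\cdots$. Unless $a=\lambda=1$, this shows that $T$ is bijective on $x^{j}\C[[x]]$ for large $j$. If $a=\lambda=1$ and $\varphi(x)=x+bx^{r+1}+\cdots$ with $b\neq0$, then $Tx^j=jbx^{j+r}+\cdots$. So $T$ maps $x\C[[x]]$ bijectively onto $x^{r+1}\C[[x]]$.
\end{proof}

By the open mapping theorem, the operator in Lemma \ref{lem:fredholm} has closed range and is invertible modulo continuous operators of finite rank. The next lemma replaces it when $a=1$ and $|\lambda|\neq1$. We write $\|u\|_k=\sum_{j\leq k}\sup_\R|u^{(j)}|$.

\begin{lemma}\label{lem:neutral}
Let $p$ be a fixed point with $\varphi'(p)=1$, and let $h$ be $\varphi$ or $\psi$. Let $\chi$ be a test function supported in a small compact interval $V$, with $0\leq\chi\leq1$ and $\chi=1$ near $p$. Put $Wu=\chi\cdot(u\circ h)$. Then for every $k$ and every $\rho>1$ there is $C$ such that
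$$
\|W^nu\|_k\leq C\rho^n\|u\|_k\qquad(n\geq0,\ u\in C^k(\R)).
$$
If $|\kappa|<1$ and a bounded function $f$ satisfies (\ref{eq:local}) on $V$, then
\begin{equation}\label{eq:removable}
\chi f=\sum_{n=0}^\infty\kappa^nW^n\Big(\chi u+\kappa W\big((1-\chi)f\big)\Big).
\end{equation}
\end{lemma}
\begin{proof}
We have $W^nu=\chi_n\cdot(u\circ h_n)$ with $\chi_n=\prod_{i<n}\chi\circ h_i$. If $\chi_n(x)\neq0$, then $x,h(x),\ldots,h_{n-1}(x)$ is a monotone sequence in $V$. Given a neighbourhood $U$ of $p$, the function $|h(t)-t|$ has a positive lower bound on $V\setminus U$. So the number of terms outside $U$ is bounded independently of $n$ and $x$. Thus $|h_n'(x)|\leq C_U(\sup_Uh')^n$.

Since $h'(p)=1$, there is $m\geq1$ such that $\chi_m|h_m'|^j\leq\rho^m/2$ for $0\leq j\leq k$. For these $j$,
$$
\|(W^mu)^{(j)}\|_0\leq\frac{\rho^m}{2}\|u^{(j)}\|_0+C\sum_{i<j}\|u^{(i)}\|_0.
$$
For small $\varepsilon>0$, the operator $W^m$ therefore has norm at most $\rho^m$ with respect to the equivalent norm $\sum_{j\leq k}\varepsilon^j\|u^{(j)}\|_0$. This proves the estimate. Finally, (\ref{eq:local}) gives $(I-\kappa W)(\chi f)=\chi u+\kappa W((1-\chi)f)$, and (\ref{eq:removable}) follows.
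\end{proof}

\section{Invariant sets}

The bounded orbits of $\varphi$ all lie in some interval $(-r,r)$, outside which $|\varphi(x)|>2|x|$. By analyticity and the growth condition, every iterate has finite fibres and finitely many fixed points, and only finitely many critical points have a bounded orbit. We denote by
$$
P=\{\varphi_n(z):\ n\geq1,\ \varphi'(z)=0\}
$$
the postcritical set, which is countable. An orbit passes at most once through a point which is not periodic. Hence, if $x$ is not periodic and has a bounded orbit, then
\begin{equation}\label{eq:postcritical}
\varphi_n^{-1}(x)\cap P=\emptyset\quad\mbox{for all large }n.
\end{equation}

We can extend $\varphi|_{[-r,r]}$ to a map $F$ of a larger interval as in Theorem \ref{th:mms}, with $|F(x)|>r$ for $|x|\geq r$. So Theorems \ref{th:mms} and \ref{th:ch} apply to $\varphi$. In particular, only finitely many periodic points are not repelling. For polynomials this is also a classical theorem of Fatou.
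\par\medskip
Replacing $\varphi(x)$ by $-\varphi(-x)$ gives a similar operator. We therefore always assume that a symbol which is not surjective tends to $+\infty$ at both ends. We call $\varphi$ {\it normalized} if $\varphi(x)\to+\infty$ as $x\to+\infty$ and every periodic point which is not repelling is a fixed point with multiplier in $[0,1]$. Some even iterate of $\varphi$ is normalized.
\par\medskip
The {\it eventual range} of $\varphi$ is
$$
J=\bigcap_{n\geq1}\varphi_n(\R).
$$
It is the same for all iterates and it contains the periodic points. Since the fibres are finite, $\varphi(J)=J$. We call $\varphi$ {\it exceptional} if $J$ is a half-line whose end point $c$ satisfies $\varphi(c)=c$ and $\varphi'(c)=1$.

\begin{lemma}\label{lem:range}
Assume that $\varphi$ is not surjective and has fixed points, the smallest being $p_1$.
\begin{itemize}
\item[(a)] $J=[c,\infty)=\varphi([p_1,\infty))$ for some $c\leq p_1$.
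\item[(b)] Either $\varphi_M(\R)=J$ for some $M$, or $c=p_1$ and $0\leq\varphi'(c)\leq1$.
\item[(c)] An iterate of $\varphi$ is exceptional if and only if $\varphi$ is.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\varphi_n(\R)=[c_n,\infty)$, where $c_n$ increases to some $c\leq p_1$. Take $t\in J$ with $\varphi(t)=c$. Since $\varphi(x)>x$ for $x<p_1$, we must have $t\geq p_1$.

(b) If $c_n<c$ for all $n$, then $c_{n+1}=\varphi(t_n)$ with $t_n\in[c_n,c)$. Hence $\varphi(c)=c$ and $c=p_1$. The inclusion $\varphi(J)\subset J$ gives $\varphi'(c)\geq0$, and $\varphi(x)>x$ for $x<c$ gives $\varphi'(c)\leq1$.

(c) Let $\varphi_N$ be exceptional. Then $\varphi_{N-1}$ maps every neighbourhood of $\varphi(c)$ onto a neighbourhood of $c$, so $\varphi(c)$ is not interior to $J$. Thus $\varphi(c)=c$ and $\varphi'(c)\geq0$, which forces $\varphi'(c)=1$. The converse is clear.
\end{proof}

In this situation, then, $\varphi$ is exceptional exactly when $\varphi'(p_1)=1$ and $\varphi\geq p_1$ on $[p_1,\infty)$. If $\varphi$ has fixed points, we put $J_0=\R$ when $\varphi$ is surjective and $J_0=[p_1,\infty)$ otherwise. In both cases $J_0\subset J=\varphi(J_0)$.

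\begin{lemma}\label{lem:cover}
Let $p$ be a fixed point and assume that $\varphi(t)>t$ on $(p,x]$, where $x>p$. Then every right side $K$ of $p$ is repelling and $[p,x]\subset\varphi_n(K)$ for large $n$. The symmetric statement holds on the left.

If $\varphi$ is normalized and has fixed points, then for every compact interval $H\subset J_0$ without fixed points there is a repelling side $K$ of a fixed point such that, however much $K$ is shortened, $H\subset\varphi_n(K)$ for some $n$.
\end{lemma}
\begin{proof}
The intervals $\varphi_n(K)$ increase, and their union is invariant. Its supremum $s$, if finite, satisfies $\varphi(s)\leq s$. Hence $s>x$.

For the last assertion, the first part applies at one end of the component of $\{t:\varphi(t)\neq t\}$ which contains $H$. This is clear for a bounded component. For an unbounded one it holds because $\varphi(t)>t$ near $+\infty$ and, when $J_0=\R$, $\varphi(t)<t$ near $-\infty$.
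\end{proof}

We say that a compact set $B\subset\R$ is {\it saturated} if $\varphi(B)\subset B$, and $x\in B$ whenever $\varphi(x)\in B$ and $\varphi'(x)\neq0$.

\begin{proposition}\label{pr:saturated}
Let $\varphi$ be normalized, and let $B$ be a nonempty saturated set which contains no attracting or repelling periodic point. Then $B$ contains a neutral fixed point at which $B$ does not accumulate from any repelling side.
\end{proposition}
\begin{proof}
(i) {\it If $a<b$ are periodic and $[a,b]$ contains no neutral point, then $B\cap[a,b]\subset P$.} Let $F$ be an iterate of $\varphi$ which fixes $a$ and $b$. No fixed point of $F$ in $[a,b]$ belongs to $B$. So a point $x\in B\cap[a,b]$ lies between two consecutive ones. By Lemma \ref{lem:cover}, $x$ is on the orbit of points arbitrarily close to one of them, hence on the orbit of a point outside $B$. As $B$ is saturated, this orbit meets a critical point before it reaches $x$.
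\par\medskip
(ii) {\it The closure of every orbit in $B$ contains a neutral fixed point.} The closure contains a minimal set $M$. If $M$ is finite, it is a cycle in $B$ and we are done. Suppose that $M$ is infinite. Its points are recurrent and not periodic, so $M$ is perfect and uncountable. Only countably many points of $M$ are isolated from one side. Thus there is $x\in M\setminus P$ at which $M$ accumulates from both sides. By Theorem \ref{th:ch}, periodic points also accumulate at $x$ from both sides. Since the neutral points are finite in number, this contradicts (i).
\par\medskip
Call a neutral point $p\in B$ a {\it right point} if its right side is repelling and $B$ accumulates at $p$ from the right. Left points are defined symmetrically.
\par\medskip
(iii) {\it If $p$ is a right point, there is $\delta>0$ such that $\varphi_n(t)>t$ for all $t\in(p,p+\delta]$ and $n\geq1$.} Suppose that periodic points accumulate at $p$ from the right. By (i), $B\cap(p,b]\subset P$ for some side $[p,b]$. Take $x\in B\cap(p,b]$. This point is not periodic, and all the points $\psi_n(x)$ belong to $B\cap(p,b]$, which contradicts (\ref{eq:postcritical}). So some interval $(p,p+\delta]$ contains no periodic point. On it $\varphi_n(t)-t$ has no zeros, and it is positive near $p$.
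\par\medskip
(iv) {\it If $p$ is a right point, then $B$ contains a larger neutral point. If $q$ is the next one, the orbit of each $x\in(p,q)$ has infimum greater than $p$.} Take $t\in B\cap(p,p+\delta]$. Its orbit lies in $[t,\infty)$. By (ii), $q$ exists and the supremum of this orbit is at least $q$. Given $x\in(p,q)$, choose $n$ with $\varphi_n(t)>x$. Then $x=\varphi_n(t')$ for some $t'\in(p,t)$, and by (iii) the orbit of $x$ lies in $[t',\infty)$.
\par\medskip
By (ii), $B$ contains neutral points. Suppose that each of them is a right point or a left point. By (iv) and its symmetric version, the largest is not a right point and the smallest is not a left point. So there are two consecutive ones $p<q$, where $p$ is a right point and $q$ is a left point. Take $x\in B\cap(p,q)$. By (iv), the closure of its orbit lies in $(p,q)$. This contradicts (ii).
\end{proof}

\section{Kernel and range}

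If $\varphi$ has no fixed points, then it is not surjective and $\inf(\varphi(x)-x)>0$. So $\eta=1$ on $\varphi_M(\R)$ for some $M$, and Lemma \ref{lem:infinity} shows that $-\sum_n\lambda^{-n-1}C_\varphi^n$ converges pointwise to an inverse of $T$. For polynomials this is \cite[Theorem 2.5]{FGJ2}. In the proofs below we may therefore assume that $\varphi$ has fixed points.

\begin{proposition}\label{pr:outside}
Let $|\lambda|>1$ and $g\in\Sw$. Then $g$ is in the range of $T$ if and only if the continuous function $f=-\sum_{n\geq0}\lambda^{-n-1}g\circ\varphi_n$ is smooth near every repelling periodic point.
\end{proposition}
\begin{proof}
The function $f$ is the only bounded solution of $f\circ\varphi-\lambda f=g$, so the condition is necessary. For the converse, (\ref{eq:iterate}) allows us to assume that $\varphi$ is normalized. We have $\eta f\in\Sw$ by Lemma \ref{lem:infinity}. So the singular support $B$ of $f$ is compact, and the equation shows that it is saturated. It contains no repelling periodic point. By Lemma \ref{lem:series}(a), it contains no attracting fixed point and no interior point of a short attracting side. If $B\neq\emptyset$, Proposition \ref{pr:saturated} gives a neutral fixed point which is isolated in $B$. But (\ref{eq:removable}) shows that $f$ is smooth near such a point. Hence $B=\emptyset$ and $f\in\Sw$.
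\end{proof}

A version of this argument for operators produces left inverses. We say that a continuous linear map $A$ from $\Sw$ into a Fr\'echet space {\it almost factors} through $T$ if $A=RT+F$, with $R$ and $F$ continuous and linear and $F$ of finite rank. This property is preserved by sums and by composition on the left with continuous linear maps.

Let $O$ be the open set of those $x$ such that $f\mapsto\chi f$ almost factors through $T$ for some test function $\chi$ equal to $1$ near $x$. We put $B_T=\R\setminus O$. By a partition of unity, every continuous linear map which depends only on the restriction of $f$ to a compact subset of $O$ almost factors through $T$.

\begin{lemma}\label{lem:BT}
Let $\varphi$ be normalized.
\begin{itemize}
\item[(a)] $B_T$ is saturated and contains no attracting or repelling periodic point. If $|\lambda|=1$, it contains no periodic point.
\item[(b)] $O$ contains the interior of every short attracting side if $|\lambda|>1$, and of every short repelling side if $|\lambda|<1$.
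\item[(c)] If $|\lambda|\neq1$, no neutral fixed point is an isolated point of $B_T$.
\item[(d)] If $B_T=\emptyset$ and $T$ is injective, then $T$ has a continuous linear left inverse.
\end{itemize}
\end{lemma}
\begin{proof}
(a) $B_T$ is compact by Lemma \ref{lem:infinity}. The identity $f\circ\varphi=\lambda f+Tf$ shows that $\varphi(x)\in O$ implies $x\in O$, and that the converse holds when $\varphi'(x)\neq0$. Let $p$ have period $n$, and assume that $p$ is not neutral or that $|\lambda|=1$. We apply Lemma \ref{lem:fredholm} to $\varphi_{2n}$ and $\lambda^{2n}$. Together with (\ref{eq:iterate}), it shows that $f\mapsto f|_{V'}$ almost factors through $T$.

(b) This follows from Lemma \ref{lem:series}(a).

(c) Suppose that $O$ contains a punctured neighbourhood of the neutral point $p$. We choose the form of (\ref{eq:local}) with $|\kappa|<1$ and take $V$ small in Lemma \ref{lem:neutral}. Then $\sum_n\kappa^nW^n$ is continuous on $\Sw$, and $\chi u$ depends linearly and continuously on $Tf$. The function $W((1-\chi)f)$ depends only on the restriction of $f$ to a compact subset of $O$. So $p\in O$ by (\ref{eq:removable}).

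(d) Writing $f=\eta f+(1-\eta)f$, we get $I=RT+F$ with $F$ of finite rank. If $Tf_i\to0$, then $f_i-Ff_i\to0$, hence $TFf_i\to0$. As $T$ is injective on the range of $F$, we obtain $Ff_i\to0$ and $f_i\to0$. So $T$ is an isomorphism onto its range. By the Hahn--Banach theorem, $F=F_1T$ for some continuous operator $F_1$, and $R+F_1$ is a left inverse.
\end{proof}

\begin{proposition}\label{pr:left}
If $|\lambda|\geq1$, then $T$ has a continuous linear left inverse.
\end{proposition}
\begin{proof}
By (\ref{eq:iterate}) we may assume that $\varphi$ is normalized. Proposition \ref{pr:saturated} and Lemma \ref{lem:BT}(a)--(c) give $B_T=\emptyset$. It remains to check that $T$ is injective, which is clear for $|\lambda|>1$.

Let $|\lambda|=1$ and $Tf=0$. Then $|f|$ is constant along orbits. By Lemma \ref{lem:cover} and continuity, each value of $|f|$ on $J_0$ is attained at a fixed point. So $|f|$ takes finitely many values on $J_0$. Hence $f$ vanishes on $J_0$, and also on $J=\varphi(J_0)$. Since the distance from $\varphi_n(x)$ to $J$ tends to zero for every $x$, we get $f=0$.
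\end{proof}

Inside the unit disc we have to pass through critical points, at the cost of a loss of derivatives.

\begin{proposition}\label{pr:inside}
Let $0<|\lambda|<1$ and suppose that $Tf_i\to0$ in $\Sw$. If $\varphi$ is not exceptional, then $f_i\to0$ in $\Sw$. If $\varphi$ is exceptional, then $f_i|_J\to0$ in ${\mathcal S}(J)$.
\end{proposition}
\begin{proof}
By (\ref{eq:iterate}) and Lemma \ref{lem:range}(c) we may assume that $\varphi$ is normalized. Since $\varphi(J)=J$,
\begin{equation}\label{eq:sup}
\sup_J|f_i|\leq(1-|\lambda|)^{-1}\sup_J|Tf_i|\to0.
\end{equation}
Call a nondegenerate compact interval $H$ {\it good} if $f_i\to0$ in $C^\infty(H)$. Since $\eta f_i\to0$ by Lemma \ref{lem:infinity}, only compact intervals need to be considered.
\par\medskip
(i) {\it $H$ is good if and only if $\varphi(H)$ is good.} By the equation, $H$ is good exactly when $f_i\circ\varphi\to0$ in $C^\infty(H)$. This holds if $\varphi(H)$ is good. The converse is a one-variable form of Glaeser's theorem \cite{Glaeser}, and we recall the argument. After subdividing $H$ and changing variables, we may assume that $f_i(t^m)\to0$ in $C^\infty[0,1]$ for some $m\geq1$. Then $t^{m-1}f_i'(t^m)\to0$. Multiplication by $t$ is an isomorphism of $C^\infty[0,1]$ onto its range, so $f_i'(t^m)\to0$ in $C^\infty[0,1]$. By induction, all the derivatives of $f_i$ tend to zero uniformly on $[0,1]$.
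\par\medskip
(ii) Short repelling sides are good by Lemma \ref{lem:series}(a). By (i) and Lemma \ref{lem:cover}, so is every compact interval in $J_0$ without fixed points.
\par\medskip
(iii) {\it An attracting or repelling fixed point $p$ has a good neighbourhood.} We apply Lemma \ref{lem:fredholm} to $\varphi_2$ and $\lambda^2$. Since the local operator has closed range, there are $e_i$ in its kernel such that $f_i-e_i\to0$ in $C^\infty(V')$. By (\ref{eq:sup}), $\sup_{V\cap J}|e_i|\to0$. A function which vanishes on $V\cap J$ is flat at $p$, so this supremum is a norm on the finite dimensional kernel. Hence $e_i\to0$.
\par\medskip
(iv) {\it An attracting side $K\subset J_0$ of a neutral fixed point is good.} By (\ref{eq:sup}), $f_i\to0$ uniformly on $K$. Assume that $f_i\to0$ in $C^{k-1}(K)$. Choose $\theta<1$ and a shorter side $K'\subset K$ on which $|\lambda|\leq\theta(\varphi')^k$. Differentiating $f_i\circ\varphi=\lambda f_i+Tf_i$ a total of $k$ times gives
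$$
\sup_{\varphi(K')}|f_i^{(k)}|\leq\theta\sup_{K'}|f_i^{(k)}|+o(1).
$$
The closure of $K\setminus\varphi(K')$ is good by (ii). So $\sup_K|f_i^{(k)}|\leq\theta\sup_K|f_i^{(k)}|+o(1)$, and $f_i\to0$ in $C^k(K)$.
\par\medskip
Thus every compact interval in $J_0$ is good, and by (i) the same holds in $J$. This proves the result if $\varphi$ is exceptional or surjective. In the remaining case, Lemma \ref{lem:range}(b) shows that either $\varphi_M(\R)=J$ for some $M$, or $c$ is an attracting fixed point, which has a good neighbourhood by (iii). Either way, every compact interval in $\varphi_M(\R)$ is good when $M$ is large. By (i), all compact intervals are good.
\end{proof}

\begin{proposition}\label{pr:exceptional}
If $\varphi$ is exceptional and $0<|\lambda|<1$, then $T$ has closed range and infinite dimensional kernel.
\end{proposition}
\begin{proof}
We have $J=[c,\infty)$ and $\varphi(x)>x$ for $x<c$. Take $W$ as in Lemma \ref{lem:neutral} with $p=c$ and $h=\psi$. Let $[a,c]$ be a side on which $\chi=1$. If $u$ is smooth and supported in $[a,c]$, then so is $Wu$, and $(Wu)\circ\varphi=u$ on $[a,\infty)$. Therefore
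$$
Gu=\sum_{n\geq1}\lambda^{n-1}W^nu
$$
is a test function and $TGu=u$ on $[a,\infty)$.

Put $b=\varphi(a)$, and let $Z$ be the space of functions in $\Sw$ which vanish on $[b,\infty)$. This half-line is invariant and contains $\varphi_M(\R)$ for large $M$. So $C_\varphi$ is nilpotent on $Z$ and $T:Z\to Z$ is bijective.

Every $g\in\Sw$ which vanishes on $J$ can be written as $u+v$, with $u$ supported in $[a,c]$ and $v\in Z$. Then $g-TGu\in Z$, so $g$ is in the range of $T$. By Proposition \ref{pr:inside}, $R(Tf)=E(f|_J)$ is a well defined continuous linear map on the range of $T$, and it extends to the closure. The function $g-TRg$ vanishes on $J$ for $g$ in the range, hence for $g$ in its closure. This shows that the range is closed.

Now let $u$ be a test function supported in $(a,b)$. Then $TGu\in Z$, so $TGu=Tv$ for a unique $v\in Z$. The function $Gu-v$ is in the kernel of $T$ and equals $u\circ\psi$ on $[b,\varphi(b)]$. So the linear map $u\mapsto Gu-v$ is injective.
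\end{proof}

The next proof refines the use of test functions along a backward orbit in \cite[Theorems 2.8 and 2.10]{FGJ2}.

\begin{proposition}\label{pr:codim}
The range of $T$ has infinite codimension in the following cases:
\begin{itemize}
\item[(a)] $|\lambda|>1$ and $\varphi$ has a repelling periodic point;
\item[(b)] $|\lambda|\leq1$ and $\varphi$ has a fixed point.
\end{itemize}
\end{proposition}
\begin{proof}
In case (a), take $p$ and $N$ with $\varphi_N(p)=p$ and $\varphi_N'(p)>1$. In case (b), let $p$ be the largest fixed point of a normalized iterate $\varphi_N$. In both cases the right side of $p$ is repelling for $\varphi_N$. Let $\psi$ be the local inverse of $\varphi_N$, and take a small compact interval $H$ around a nonperiodic interior point of this side.

For $0\leq j<N$, the intervals $\varphi_j(\psi_n(H))$ shrink to the cycle of $p$ as $n\to\infty$. After shrinking $H$, none of them meets $H$ for $n\geq1$. In case (b), $|\varphi_n|\to\infty$ uniformly on $H$, so we may also assume that $\varphi_n(H)\cap H=\emptyset$ for $n\geq1$.

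Let $X$ be the space of those $f\in\Sw$ such that $Tf$ is supported in $H$. For $f\in X$, (\ref{eq:iterate}) gives $f=\lambda^{nN}f\circ\psi_n$ on $H$. If $f$ vanishes at $p$ to a sufficiently high order $k$, independent of $f$, then the right hand side tends to zero. Indeed, $\psi_n\to p$ geometrically in case (a), and $k=1$ suffices in case (b). So such an $f$ vanishes on $H$.

It follows that $Tf=0$. In case (a), $|f|=|f\circ\varphi|/|\lambda|$ outside $H$, which forces $f=0$. In case (b), $f\circ\varphi=\lambda^{1-n}f\circ\varphi_n\to0$ on $H$ by Lemma \ref{lem:infinity}, so $Tf$ vanishes on $H$. Hence $\dim TX\leq k$. The range of $T$ thus meets the space of test functions supported in $H$ in a finite dimensional subspace.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\varphi$ be an admissible symbol and let $\lambda\neq0$.
\begin{itemize}
\item[(a)] $C_\varphi-\lambda I$ has closed range in $\Sw$.
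\item[(b)] Its kernel is infinite dimensional if $\varphi$ is exceptional and $|\lambda|<1$. In all other cases it is injective.
\item[(c)] Its range has infinite codimension if $\varphi$ has a repelling periodic point, or if $\varphi$ has a fixed point and $|\lambda|\leq1$. In all other cases it is an isomorphism of $\Sw$.
\end{itemize}
\end{theorem}
\begin{proof}
Symbols without fixed points have no periodic points, and they were treated at the beginning of the section. For the others, (a) and (b) follow from Propositions \ref{pr:left}, \ref{pr:inside} and \ref{pr:exceptional}. Part (c) follows from Propositions \ref{pr:outside} and \ref{pr:codim}.
\end{proof}

\section{Left inverses}

By Proposition \ref{pr:left}, only the case $0<|\lambda|<1$ remains. Let $\nu_n(x)$ be the greatest common divisor of the multiplicities of the real zeros of $t\mapsto\varphi_n(t)-x$, with $\nu_n(x)=0$ if there are none. Since multiplicities multiply under composition,
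\begin{equation}\label{eq:divides}
\nu_n(x)\mid\nu_{n+1}(x),\qquad\mbox{and}\qquad\nu_{n+1}(\varphi(x))\mid\nu_n(x)\ \mbox{ if }\varphi'(x)\neq0.
\end{equation}
If $x$ is interior to $J$, then $\varphi_n-x$ changes sign, so $\nu_n(x)$ is odd.

We say that $x$ is {\it ramified} if $\nu_n(x)\neq1$ for some $n$. The points outside $J$ are ramified, and the points of $J\setminus P$ are not. A {\it ramified neutral orbit} is an infinite forward orbit which converges to a neutral cycle and consists of ramified points.

\begin{lemma}\label{lem:regularity}
If $T$ has a continuous linear left inverse, then there is $k$ such that every compactly supported $f\in C^k(\R)$ for which $f\circ\varphi-\lambda f$ is smooth is itself smooth.
\end{lemma}
\begin{proof}
Let $L$ be a left inverse. Choose $k$ such that $\|Lg\|_0$ is bounded by a Schwartz seminorm of $g$ involving only derivatives of order at most $k$. Given $f$, put $g=f\circ\varphi-\lambda f$. Take test functions $f_i\to f$ in $C^k$, with supports in a fixed compact set. Then $Tf_i\to g$ in the same sense, so $f_i=LTf_i\to Lg$ uniformly. Hence $f=Lg\in\Sw$.
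\end{proof}

The role of coprime exponents in the next lemma recalls the theorem of Joris \cite{Joris}. The proof uses series of dilations, an idea taken from \cite{Seeley}.

\begin{lemma}\label{lem:gcd}
Let $m,n\geq1$ with $m$ odd, let $d=\gcd(m,n)$ and let $\varepsilon=\pm1$. There is a continuous linear map $L:\Sw\times\Sw\to\Sw$ such that
$$
L\big(u(t^m),u(\varepsilon t^n)\big)=u(t^d)\qquad\mbox{for all }u\in\Sw.
$$
\end{lemma}
\begin{proof}
Passing to the function $u(\varepsilon t^d)$, and changing the sign of $t$ where needed, we may assume that $d=1$ and $\varepsilon=1$. The sets $\{2^{k/m}:k\geq1,\ m\nmid k\}$ and $\{2^{k/n}:k\geq1,\ n\nmid k\}$ are then disjoint and have no finite accumulation point. So there is an entire function $A(z)=\sum a_jz^j$ which equals $0$ on the first set and $1$ on the second. We write $1-A(z)=\sum b_jz^j$.

Let $w_1,w_2\in\Sw$ be arbitrary. For $t\geq0$ define $v_1$ and $v_2$ by
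$$
v_1(t^m)=\sum_{j\geq0}a_jw_1(2^{j/m}t),\qquad v_2(t^n)=\sum_{j\geq0}b_jw_2(2^{j/n}t).
$$
Both series converge in ${\mathcal S}([0,\infty))$. The $k$-th Taylor coefficient at $0$ of the first one is $A(2^{k/m})$ times that of $w_1$, so it vanishes unless $m\mid k$. By Borel's theorem, and because the substitution $t\mapsto t^{1/m}$ preserves smooth functions flat at $0$, we have $v_1\in{\mathcal S}([0,\infty))$. The same holds for $v_2$. Put
$$
v=E(v_1+v_2),\qquad w(t)=w_1(t)-v(t^m),\qquad\widetilde w=w-E(w|_{[0,\infty)}).
$$
Since $\widetilde w$ vanishes on $[0,\infty)$, the function
$$
L(w_1,w_2)(t)=v(t)+\widetilde w(t^{1/m}),
$$
with the real $m$-th root, belongs to $\Sw$. Each step is linear, and continuous by the closed graph theorem.

If $w_1=u(t^m)$ and $w_2=u(t^n)$, then $v(t)=\sum_j(a_j+b_j)u(2^jt)=u(t)$ for $t\geq0$. Hence $\widetilde w=w=(u-v)(t^m)$ and $L(w_1,w_2)=u$.
\end{proof}

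\begin{theorem}\label{th:left}
Let $\varphi$ be an admissible symbol and let $\lambda\neq0$. Then $C_\varphi-\lambda I$ has a continuous linear left inverse on $\Sw$ if and only if $|\lambda|\geq1$ or $\varphi$ has no ramified neutral orbit.
\end{theorem}
\begin{proof}
We may assume that $|\lambda|<1$ and that $\varphi$ has fixed points. If $\varphi$ is exceptional, then $T$ is not injective, and the points just to the left of $c$ have ramified neutral orbits. So we assume that $\varphi$ is not exceptional.
\par\medskip
(a) {\it Sufficiency.} By (\ref{eq:divides}), $\varphi$ and its iterates have the same ramified points. Near a neutral cycle $\varphi'$ does not vanish, so there $x$ is ramified whenever $\varphi(x)$ is. Hence a ramified neutral orbit of an iterate yields one of $\varphi$, and we may assume that $\varphi$ is normalized. Since $T$ is injective, it suffices to prove that $B_T=\emptyset$. By Proposition \ref{pr:saturated} and Lemma \ref{lem:BT}, we only need to show that $O$ contains every interior point $x$ of an attracting side of a neutral fixed point.

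Some point in the orbit of $x$ is not ramified. As $\varphi(B_T)\subset B_T$, we may assume that this point is $x$. By (\ref{eq:postcritical}) there is $n$ such that $Y=\varphi_n^{-1}(x)\cap J$ is disjoint from $P$. The points of $Y$ are not fixed. By Lemma \ref{lem:cover} and the equality $J=\varphi(J_0)$, each of them is on the orbit of an interior point of a short repelling side. Lemma \ref{lem:BT}(a) and (b) then give $Y\subset O$.

Let $m_y$ be the multiplicity of $y\in Y$ as a zero of $\varphi_n-x$. For large $M$ we have $\varphi_n^{-1}(x)\cap\varphi_M(\R)=Y$. So every common divisor of the $m_y$ divides $\nu_{n+M}(x)=1$. In particular, some $m_y$ is odd.

In a suitable local coordinate $t$ at $y$ we have $\varphi_n=x+\varepsilon_yt^{m_y}$, where $\varepsilon_y=\pm1$, and $\varepsilon_y=1$ if $m_y$ is odd. Take a test function $\chi$ with small support and equal to $1$ near $x$, and put $u(t)=(\chi f)(x+t)$. Since $y\in O$ and $f\circ\varphi_n=\lambda^nf+Q_nTf$, each map $f\mapsto u(\varepsilon_yt^{m_y})$ almost factors through $T$. We apply Lemma \ref{lem:gcd} repeatedly, starting from an odd $m_y$, and find that $f\mapsto u$ almost factors through $T$. Thus $x\in O$.
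\par\medskip
(b) {\it Necessity.} Let $(x_n)_{n\geq0}$ be a ramified neutral orbit, converging to the cycle $\Gamma\subset J$. If no $x_n$ belonged to $J$, then $\Gamma=\{c\}$ and $\varphi$ would be exceptional. After dropping finitely many terms, we may therefore assume that all the $x_n$ are interior to $J$.

Take $q\in\Gamma$, and let $N\geq1$ be minimal with $\varphi_N(q)=q$ and $\varphi_N'(q)=1$. We may also assume that $x_0$ is interior to a short side $K$ of $q$ which is attracting for $\varphi_N$. The sets $\varphi_j(K)\setminus\Gamma$, $0\leq j<N$, are pairwise disjoint. So for a small compact interval $K_0$ around $x_0$, the intervals $K_n=\varphi_n(K_0)$ are pairwise disjoint, do not meet $\Gamma$ and shrink to $\Gamma$. Each map $\varphi_n:K_0\to K_n$ has an analytic inverse $\theta_n$. For $n\geq1$ put $Y_n=\varphi^{-1}(K_n)\setminus K_{n-1}$.
\par\medskip
We {\it claim} that there is $n_0$ such that $Y_n\cap\varphi_{n_0}(\R)=\emptyset$ for all $n>n_0$. Otherwise there are $n_1<n_2<\cdots$ and points $w_i\in Y_{n_i}\cap\varphi_i(\R)$. We may assume that $w_i\to z$. Then $z\in J$ and $\varphi(z)\in\Gamma$. Since $\varphi$ is injective near $\Gamma$, we have $z\notin\Gamma$.

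For large $i$, $\varphi$ maps an interval $H_i\ni w_i$ diffeomorphically onto $K_{n_i}$, where the $H_i$ shrink to $z$ and do not contain it. Let $y_i\in H_i$ be the preimage of $x_{n_i}$. By (\ref{eq:divides}), $y_i$ is ramified. It differs from $x_{n_i-1}$, hence from all the $x_n$, so an orbit contains at most one of the $y_i$. As only finitely many critical points have a bounded orbit, $y_i\notin P$ for large $i$. Being ramified, these $y_i$ lie outside $J$. Thus $z$ is the end point $c$ of $J$, and $H_i$ lies to the left of $c$. Then $w_i\in\varphi_i(\R)\setminus J$ for all large $i$. By Lemma \ref{lem:range}(b), $z=\varphi(z)\in\Gamma$. This contradiction proves the claim.
\par\medskip
Choose $M>n_0$ with $d=\nu_M(x_{n_0})\neq1$. Then $d$ is odd, and by (\ref{eq:divides}) it divides $\nu_M(x_n)$ for $0\leq n\leq n_0$. Let $k$ be arbitrary. Take a test function $\chi_0$ supported in the interior of $K_0$ and equal to $1$ near $x_0$, and define
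$$
\omega(t)=\chi_0(t)\,(t-x_0)^k(t-x_0)^{1/d},
$$
with the real $d$-th root. This function is of class $C^k$ but is not smooth. Let $\omega_n=\omega\circ\theta_n$ on $K_n$, extended by zero, and put $\omega_{-1}=0$.

For $n\leq n_0$ the function $\omega_n\circ\varphi_M$ is smooth. Indeed, the zeros of $\theta_n\circ\varphi_M-x_0$ have multiplicities divisible by $d$, so its real $d$-th root is analytic.

We apply Lemma \ref{lem:neutral} to the local inverse of $\varphi_N$ at $q$, with $\chi=1$ on $K$. Then $\omega_{nN}=W^n\omega$, and $\omega_{nN+j}$ is obtained from $\omega_{nN}$ by a fixed change of variable for $0<j<N$. Hence $\|\omega_n\|_k=O(\rho^n)$ for every $\rho>1$. So $f_0=\sum_{n\geq0}\lambda^n\omega_n$ is of class $C^k$ and has compact support. We have
$$
f_0\circ\varphi-\lambda f_0=\sum_{n\geq0}\lambda^n(\omega_n\circ\varphi-\omega_{n-1}),
$$
and for $n\geq1$ the $n$-th term vanishes outside $Y_n$. By the claim, $f=f_0\circ\varphi_M$ satisfies
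$$
f\circ\varphi-\lambda f=\sum_{n=0}^{n_0}\lambda^n\big(\omega_n\circ\varphi_{M+1}-\omega_{n-1}\circ\varphi_M\big),
$$
which is smooth. The function $f$ is of class $C^k$ and compactly supported. It is not smooth, because $f=\lambda^M\omega$ on $K_0$. Since $k$ is arbitrary, Lemma \ref{lem:regularity} shows that $T$ has no continuous linear left inverse.
\end{proof}

\section{Polynomial symbols}

For polynomials the value $\lambda=0$ can be included.

\begin{theorem}\label{th:polynomial}
Let $\varphi$ be a real polynomial of degree greater than one.
\begin{itemize}
\item[(a)] $C_\varphi-\lambda I$ has closed range for every $\lambda\in\C$. The range has infinite codimension for every $\lambda\in\sigma(C_\varphi)$.
\item[(b)] The point spectrum of $C_\varphi$ is empty if the degree is odd, equals $\D$ if $\varphi$ is exceptional, and equals $\{0\}$ otherwise. Every eigenspace is infinite dimensional.
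\item[(c)] $\sigma(C_\varphi)\setminus\{0\}$ is empty if $\varphi$ has no fixed point, equals $\C\setminus\{0\}$ if $\varphi$ has a repelling periodic point, and equals $\overline{\D}\setminus\{0\}$ otherwise.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{th:main}, only $\lambda=0$ needs to be considered. It is proved in \cite[Section 4]{GJ} that $C_\varphi$ has closed range if the symbol $\varphi$ is a multiplier of $\Sw$ and multiplication by $\varphi'$ has closed range. Both conditions hold for nonconstant polynomials. The kernel of $C_\varphi$ consists of the functions which vanish on $\varphi(\R)$.

Finally, by \cite[Proposition 2.3]{FGJ2}, $0\in\sigma(C_\varphi)$ exactly when $\varphi$ has a critical point $z$. Let $m\geq2$ be the order of $\varphi-\varphi(z)$ at $z$. The order at $z$ of a function in the range is infinite or a multiple of $m$, so the range has infinite codimension.
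\end{proof}

The Hahn--Banach theorem turns this into a criterion of solvability. We denote by $C_\varphi'$ the transpose of $C_\varphi$, acting on tempered distributions.

\begin{corollary}
Let $\varphi$ be a real polynomial of degree greater than one, $\lambda\in\C$ and $g\in\Sw$. The equation $f\circ\varphi-\lambda f=g$ has a solution in $\Sw$ if and only if $\langle u,g\rangle=0$ for every tempered distribution $u$ with $C_\varphi'u=\lambda u$. Every point of $\sigma(C_\varphi)$ is an eigenvalue of $C_\varphi'$ of infinite multiplicity.
\end{corollary}

\begin{example}
Let $\varphi(x)=x^2+a$. This polynomial is exceptional only for $a=\frac14$. For other values of $a$, an infinite orbit which converges to a neutral cycle enters the interior of $J$, as in the proof of Theorem \ref{th:left}. There $\nu_n$ is both odd and a power of $2$, so there is no ramified neutral orbit. The two cases with fixed points in \cite[Theorem 3.4]{FGJ2} are thus refined as follows.
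\begin{itemize}
\item[(a)] If $a<\frac14$, then for every $\lambda\neq0$ the operator $C_\varphi-\lambda I$ is an isomorphism onto a complemented subspace of infinite codimension.
\item[(b)] If $a=\frac14$, the same holds for $|\lambda|=1$. For $|\lambda|<1$ the range is closed, and both the kernel and the cokernel are infinite dimensional.
\end{itemize}
\end{example}

\begin{example}
Let $\varphi(x)=x+x^2+\frac13x^3=\frac13\big((x+1)^3-1\big)$. The points $x_n=\varphi_n(-1)$, $n\geq1$, increase to the neutral fixed point $0$. Since $\varphi$ is bijective, $\nu_n(x_n)=3$, so they form a ramified neutral orbit. The operator $C_\varphi-\lambda I$ is injective and has closed range for every $\lambda$. Its range is complemented for $|\lambda|\geq1$ and is not complemented for $0<|\lambda|<1$.
\end{example}

\begin{remark}
Theorem \ref{th:main}(a) fails if either condition in the definition of an admissible symbol is omitted. Let $\chi\neq0$ be a test function supported in $[1,2]$. For the analytic symbol $\varphi(x)=x+e^{-x^2}$, take $f_n(x)=\chi(x-n)$. For the smooth symbol $\varphi(x)=x+x^3e^{-1/x^2}$, which has cubic growth, take $f_n(x)=\chi(nx)$. In both cases $C_\varphi-I$ is injective, since the points with unbounded orbit are dense. On the support of $f_n\circ\varphi-f_n$, the function $\varphi(x)-x$ and each of its derivatives are $O(n^{-s})$ for every $s$. So $(C_\varphi-I)f_n\to0$ in $\Sw$, while $f_n\not\to0$. Hence the range of $C_\varphi-I$ is not closed.
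\end{remark}

\end{document}
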